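# A short proof of equidistribution for spread out random walks on finite volume homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prohaska proved that an aperiodic spread out random walk on a finite volume homogeneous space equidistributes in total variation, exponentially fast if there is a Lyapunov function. We replace the Markov chain theory in his proof by a telescoping sum, Steinhaus's theorem and one operator norm estimate. We also give an elementary proof of the theorem's last assertion, on semisimple groups, which was originally quoted from Eskin and Margulis.

## 1. Introduction

Let $G$ be a $\sigma$-compact, locally compact, metrizable group, $\Gamma$ a lattice in $G$, and $m$ the invariant probability measure on $X=G/\Gamma$. Let $\mu$ be a Borel probability measure on $G$, and let $H$ be the closed subgroup generated by its support.

- $\mu$ is *spread out* if some power $\mu^{*k}$ is not singular with respect to Haar measure. We fix such a $k$ throughout.
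- $\mu$ is *aperiodic* if it is not supported on a coset of a proper open normal subgroup of $H$ containing $[H,H]$.

Put $Pf(x)=\int f(gx)\,d\mu(g)$. A *Lyapunov function* is a Borel function $V\colon X\to[0,\infty)$ with relatively compact sublevel sets such that $PV\le\alpha V+\beta$ for some $0\le\alpha<1$ and $\beta\ge0$. For measures, $\|\cdot\|$ is the total variation norm.

**Theorem.** *Let $\mu$ be spread out. Then every orbit $Hx$ is clopen. Let $m_x$ be the normalized restriction of $m$ to $Hx$, and put*
$$D_n(x)=\|\mu^{*n}*\delta_x-m_x\|.$$

**(a)** *If $\mu$ is aperiodic, then $D_n\to0$ uniformly on compact subsets of $X$.*

**(b)** *If $\mu$ is aperiodic and $V$ is a Lyapunov function, there are $C,\kappa>0$ such that*
$$D_n(x)\le C(1+V(x))e^{-\kappa n}\qquad(x\in X,\ n\ge1).$$
*In particular, if $V$ is continuous, then $\sup_K D_n\ll_K e^{-\kappa n}$ for every compact $K$, with $\kappa$ independent of $K$.*

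**(c)** *Suppose $G$ is a real Lie group whose Lie algebra is semisimple without compact factors, and $\mu$ has compact support. Then a continuous Lyapunov function exists.*

This contains every assertion of Prohaska's main theorem [P, Theorem 1.3].

### Previous proofs and related results

Prohaska shows that the walk is a $T$-chain, that it is $\psi$-irreducible on each orbit, that its cyclic classes are clopen, and that it is positive Harris recurrent. He then applies the ergodic and geometric ergodic theorems of Meyn and Tweedie [MT].

Shorter proofs of such general Markov chain theorems are due to Kulik–Scheutzow [KS] and Forré [Fo] for convergence, and to Hairer–Mattingly [HM] for rates. Each assumes an overlap, domination or minorization condition on the transition probabilities. That condition would still have to be derived from the algebraic hypotheses on $\mu$.

Strong convergence of powers of spread out averages of unitary representations is also known; see Derriennic–Lin [DL], Lin–Wittmann [LW] and the account in [J]. The conclusion of Lemma 1 below is an instance of that theory.

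For (c), Prohaska quotes Eskin and Margulis [EM]. Their theorem covers more measures, and rests on positivity of Lyapunov exponents and the structure theory of lattices. Gelander, Levit and Margulis [GLM] avoid that structure theory for a specially chosen measure, bi-invariant under a maximal compact subgroup. They deduce a norm bound on the thin part, analogous to Lemma 3 below.

### What is new

The contribution is the proof, which uses none of the results above.

- For (a), a telescoping sum shows that $\mu$ lives on one coset of the group of elements that asymptotically fix the densities of the walk. Steinhaus's theorem makes this group open, so the definition of aperiodicity applies directly. No irreducibility, recurrence, cyclic decomposition, minorization or coupling is needed.
- Part (b) follows from (a) by one estimate, on all orbits at once.
- For (c), the geometric input is that very short elements of a stabilizer commute. No arithmeticity, reduction theory or Lyapunov exponents are needed.

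Sections 2 and 3 replace everything in the original proof except its citation of [EM]. Section 4 replaces that citation.

Several devices are borrowed. Telescoping variances is familiar from proofs of the Choquet–Deny theorem. Weighted supremum norms, and exponential moments of hitting times as Lyapunov functions, are standard [MT, HM]. Lemma 2 combines the commutator estimate behind Zassenhaus's lemma, a compactness argument in the spirit of Gelander [G], and the Furstenberg–Dani approach to Borel density [Fu, D].

### Standard facts

Convolution with a probability measure does not increase $\|\cdot\|$, translation is continuous in $L^1(G)$, and the orbit maps $g\mapsto gx$ are open. We also use two further facts.

**(S)** *Steinhaus's theorem.* If a Borel set $E\subset G$ has positive Haar measure, then $EE^{-1}$ is a neighbourhood of the identity $e$. In particular, a Borel subgroup of positive Haar measure is open.

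**(N)** For any $x\in X$, a Borel set $E\subset X$ is $m$-null if and only if $E_x=\{g:gx\in E\}$ is Haar-null.

To see (N), note that the sets $E_y$, $y\in X$, are right translates of one another, and that $m(E)=\int\omega(E_y)\,dm(y)$ for any probability measure $\omega$ equivalent to Haar measure.

All functions below are real-valued.

## 2. Convergence

Since $\mu^{*k}(H)=1$, the group $H$ has positive Haar measure, and so is open by (S). Its orbits are open and partition $X$. They are therefore clopen, and have positive measure by (N).

In this section and the next, $\mu$ is aperiodic.

**Lemma 1.** *If $\nu\ll m_x$ is a probability measure, then $\|\mu^{*n}*\nu-m_x\|\to0$.*

*Proof.* By approximation, we may assume that $\nu$ has a bounded Borel density $f_0$ on $Y=Hx$. The group $H$ acts isometrically on $L^2(Y,m_x)$ by $(gf)(y)=f(g^{-1}y)$. The densities $f_n$ of $\mu^{*n}*\nu$ are given by $f_{n+1}=\int gf_n\,d\mu(g)$, and are uniformly bounded. Expanding the square gives
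$$\int\|gf_n-f_{n+1}\|_2^2\,d\mu(g)=\|f_n\|_2^2-\|f_{n+1}\|_2^2.\tag{1}$$

Write $u_n\approx v_n$ if $\sum_n\|u_n-v_n\|_2^2<\infty$. This is an $H$-invariant equivalence relation on sequences in $L^2$. Consider the Borel sets
$$N=\{g\in H:gf_n\approx f_n\},\qquad S=\{g\in H:gf_n\approx f_{n+1}\}.$$
Then $N$ is a subgroup, and summing (1) over $n$ shows that $\mu(S)=1$.

Fix $s\in S$. Since $f_{n+1}\approx sf_n$, we have $g\in S$ if and only if $s^{-1}g\in N$. Since $f_n\approx s^{-1}f_{n+1}$, we have $g\in S$ if and only if $gs^{-1}\in N$. Thus
$$S=sN=Ns.$$
Consequently $\mu^{*k}(s^kN)=1$. So $N$ has positive Haar measure, and is open, hence closed, by (S). In particular $\operatorname{supp}\mu\subset sN$, and the open subgroup $\bigcup_{j\in\mathbb Z}s^jN$ must be all of $H$. Therefore $N$ is normal in $H$ with cyclic quotient. Aperiodicity gives $N=H$.

It follows that, for every $g\in H$,
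$$f_n(gy)-f_n(y)\to0\quad\text{for almost every }y\in Y,$$
because the sum of the squares of these differences is integrable. By Fubini, there is a point $y_0$ at which this convergence holds for Haar-almost every $g\in H$. By (N), $f_n-f_n(y_0)\to0$ almost everywhere on $Y$, and hence in $L^1$ by bounded convergence. Integrating gives $f_n(y_0)\to1$. Thus $\|f_n-1\|_1\to0$. ∎

**Proof of (a).** Let $p<1$ be the mass of the singular part of $\mu^{*k}$. A convolution with an absolutely continuous factor is absolutely continuous, so the singular part of $\mu^{*ik}$ has mass at most $p^i$. Given $\varepsilon>0$, we can therefore choose $j$ and an absolutely continuous probability measure $a$ on $H$ with $\|\mu^{*j}-a\|<\varepsilon$. For $x\in X$ and $g\in H$,
$$D_{n+j}(gx)\le\varepsilon+\|a*\delta_g-a\|+\|\mu^{*n}*(a*\delta_x)-m_x\|.$$
The second term is less than $\varepsilon$ for $g$ near $e$. The third tends to zero by Lemma 1, since $a*\delta_x\ll m_x$ by (N). So every point has a neighbourhood on which $D_n<3\varepsilon$ for all large $n$. Finitely many such neighbourhoods cover any compact set. ∎

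## 3. The exponential rate

**Proof of (b).** Replacing $V$ by $V+1$ and adjusting $\beta$, assume $V\ge1$. Put $b=\beta/(1-\alpha)$ and $\Pi f(x)=\int f\,dm_x$. Then
$$P^nV\le\alpha^nV+b,\qquad \Pi V\le b.\tag{2}$$
The first inequality follows by iteration. For the second, (a) gives $\Pi\min(V,t)=\lim_nP^n\min(V,t)\le b$, and we let $t\to\infty$.

Thus $P$ and $\Pi$ are bounded operators on the space of Borel functions with finite norm $\sup|f|/V$. Each $m_x$ is $H$-invariant, and $\Pi f$ is constant on orbits. Hence $\Pi P=P\Pi=\Pi^2=\Pi$, and $R=P-\Pi$ satisfies $R^n=P^n-\Pi$ for $n\ge1$.

Let $|f|\le V$. By (2), we can write $P^nf=u+v$ with $|u|\le\alpha^nV$ and $|v|\le b$, by taking $v$ to be $P^nf$ truncated to $[-b,b]$. Then
$$|R^{2n}f|=|(P^n-\Pi)(u+v)|\le\alpha^n(V+2b)+bD_n.$$
Therefore
$$\|R^{2n}\|_{\mathrm{op}}\le\alpha^n(1+2b)+b\sup_X\frac{D_n}{V}.$$
The right side tends to zero. Indeed, $D_n/V\le2/t$ on $\{V>t\}$, while $D_n\to0$ uniformly on $\{V\le t\}$ by (a).

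So some power of $R$ has norm less than one, and $\|R^n\|_{\mathrm{op}}\le Ce^{-\kappa n}$ for some $C,\kappa>0$. Testing on functions with $|f|\le1$ gives $D_n\le CVe^{-\kappa n}$. ∎

## 4. A Lyapunov function in the semisimple case

Assume the hypotheses of (c). If $X$ is compact, take $V=1$. So assume that $X$ is not compact.

Let $G^\circ$ be the identity component of $G$. Fix a Euclidean norm on its Lie algebra $\mathfrak g$, and let $d=\dim\mathfrak g$. Define
$$\Lambda_x=\{v\in\mathfrak g:\exp(v)x=x\},\qquad r(x)=\min\Bigl(1,\inf_{0\ne v\in\Lambda_x}|v|\Bigr).$$
Stabilizers are discrete, so $r>0$. Let $M(g)$ be the larger of the operator norms of $\operatorname{Ad}(g)^{\pm1}$. Then
$$\Lambda_{gx}=\operatorname{Ad}(g)\Lambda_x,\qquad M(g)^{-1}r(x)\le r(gx)\le M(g)r(x).\tag{3}$$
In particular, $r$ is continuous.

Since $G$ has a lattice, it is unimodular. We normalize its Haar measure $\operatorname{vol}$ so that each map $g\mapsto gx$ preserves measure on Borel sets where it is injective. In a left-invariant Riemannian metric, this map is injective on sets of diameter less than $c\,r(x)$, where $c>0$ is independent of $x$. A compact set $B\subset G$ is covered by $O_B(r(x)^{-d})$ such sets. Hence
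$$\operatorname{vol}\{g\in B:gx\in E\}\le C_B\,r(x)^{-d}\,m(E)\qquad(E\subset X\text{ Borel}).\tag{4}$$

Take $B$ of positive volume and $E=Bx$. Since $m$ is finite, $m(Bx)\to0$ as $x\to\infty$. So (4) shows that $r$ vanishes at infinity.

**Lemma 2.** *There is no sequence of probability measures $\nu_j$, carried by $\{r<1/j\}$, such that $\|g_*\nu_j-\nu_j\|\to0$ for all $g\in G^\circ$.*

*Proof.* Suppose there is one. Let $\mathcal A$ be the space of nonzero abelian subalgebras of $\mathfrak g$, a compact subset of the union of the Grassmannians of $\mathfrak g$. We will construct an invariant probability measure on $\mathcal A$, and then show that none exists. Put
$$W(x,t)=\operatorname{span}\{v\in\Lambda_x:|v|\le t\},\qquad A(x,\tau)=W(x,r(x)^\tau)\quad(2/3\le\tau\le1).$$
These maps are Borel. Indeed, for a closed set $F$ of $i$-dimensional subspaces, consider the pairs $(x,t)$ for which some $i$ vectors in $\Lambda_x$ of norm at most $t$ span a member of $F$. They form a $\sigma$-compact set, being the projection of a locally closed set.

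*Step 1: $A(x,\tau)\in\mathcal A$ when $r=r(x)$ is small.* The space is nonzero because $r^\tau\ge r$. Let $v,w\in\Lambda_x$ have norm at most $r^{2/3}$. The commutator of $\exp v$ and $\exp w$ is $\exp z$, where $z\in\Lambda_x$ and $|z|=O(r^{4/3})<r$. So $z=0$. Local injectivity of $\exp$ now gives
$$0=e^{\operatorname{ad}v}w-w=\bigl(1+\tfrac12\operatorname{ad}v+\cdots\bigr)[v,w].$$
The operator in parentheses is invertible for small $v$, so $[v,w]=0$.

*Step 2: an invariant measure.* Fix $g\in G^\circ$ and write $M=M(g)$. By (3), both $A(x,\tau)$ and $\operatorname{Ad}(g)^{-1}A(gx,\tau)$ lie between
$$W(x,M^{-2}r(x)^\tau)\quad\text{and}\quad W(x,M^2r(x)^\tau).$$
The increasing family of subspaces $W(x,\cdot)$ has at most $d$ jumps. So, for $r(x)<1$, we have
$$A(gx,\tau)=\operatorname{Ad}(g)A(x,\tau)$$
unless $\tau$ lies in one of at most $d$ intervals of length $4\log M/|\log r(x)|$.

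Let $\eta_j$ be the law of $A(x,\tau)$, where $x$ has law $\nu_j$ and $\tau$ is independent and uniform on $[2/3,1]$. For large $j$ this is a probability measure on $\mathcal A$, and
$$\|\operatorname{Ad}(g)_*\eta_j-\eta_j\|\le\|g_*\nu_j-\nu_j\|+O_g(1/\log j)\to0.$$
A weak limit $\eta$ of a subsequence is thus a $G^\circ$-invariant probability measure on $\mathcal A$.

*Step 3: the contradiction.* Let $u\in\mathfrak g$ be ad-nilpotent, and put $T=e^{\operatorname{ad}u}$. For $\mathfrak a\in\mathcal A$, the Plücker coordinates of $T^n\mathfrak a$ are polynomials in $n$. So $T^n\mathfrak a$ converges, and its limit is fixed by $T$. Since $\eta=T^n_*\eta$, bounded convergence shows that $\eta$ is carried by the closed set of $T$-fixed points. Hence every $\mathfrak a\in\operatorname{supp}\eta$ is preserved by $\operatorname{ad}u=\log T$, which is a polynomial in $T$.

The ad-nilpotent elements span $\mathfrak g$. Indeed, their span is invariant under automorphisms, so it is an ideal, and it contains a nonzero restricted root vector of each simple factor, since no factor is compact. Thus any $\mathfrak a\in\operatorname{supp}\eta$ is a nonzero abelian ideal, contradicting semisimplicity. ∎

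**Lemma 3.** *There are $r_0>0$ and $0<\rho<1$ such that $\|P^kf\|_2\le\rho\|f\|_2$ for every $f\in L^2(m)$ vanishing on $\{r\ge r_0\}$.*

*Proof.* Otherwise there are unit vectors $f_j$, vanishing on $\{r\ge1/j\}$, such that, as in (1),
$$\int\|f_j\circ g-P^kf_j\|_2^2\,d\mu^{*k}(g)=1-\|P^kf_j\|_2^2\le2^{-j}.$$
The Borel set $E=\{g:\|f_j\circ g-P^kf_j\|_2\to0\}$ then has full $\mu^{*k}$-measure, hence positive Haar measure. The subgroup $\{g:\|f_j\circ g-f_j\|_2\to0\}$ contains $EE^{-1}$. By (S) it is open, so it contains $G^\circ$. By Cauchy–Schwarz, the probability measures $\nu_j=f_j^2m$ satisfy
$$\|g_*\nu_j-\nu_j\|\le2\|f_j\circ g^{-1}-f_j\|_2\to0\qquad(g\in G^\circ).$$
This contradicts Lemma 2. ∎

**Proof of (c).** Choose a continuous $\chi\colon X\to[0,1]$ that vanishes on the compact set $\{r\ge r_0\}$ and equals $1$ outside a larger compact set. Define
$$q_0=1,\qquad q_{n+1}=P(\chi q_n).$$
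Each $q_n$ is continuous, with values in $[0,1]$. Since $\mu$ has compact support, each $q_n$ equals $1$ outside a compact set. Moreover $q_{n+k}\le P^k(\chi q_n)$, so Lemma 3 gives $\|q_n\|_2\le\rho^{\lfloor n/k\rfloor}$.

We turn this into a pointwise bound. Write $\mu^{*k}=a+a'$, where $a,a'\ge0$, the measure $a$ has bounded density, and $a'$ has mass $\theta<1$. Put $w=r^{-d}$. By (3), there is $L\ge1$ with $w(gx)\le Lw(x)$ for all $g\in\operatorname{supp}\mu^{*k}$. Choose $0<\delta\le1$ with $\theta L^\delta<1$, and set $c_n=\sup_X q_n/w^\delta\le1$. By (4) and the definition of $c_n$,
$$\int q_n(gx)\,da(g)\le\min\bigl(1,Cw(x)\|q_n\|_2\bigr)\le\bigl(Cw(x)\|q_n\|_2\bigr)^\delta,$$
$$\int q_n(gx)\,da'(g)\le\theta L^\delta c_n\,w(x)^\delta.$$
Since $q_{n+k}\le P^kq_n$, adding these bounds gives
$$c_{n+k}\le\bigl(C\rho^{\lfloor n/k\rfloor}\bigr)^\delta+\theta L^\delta c_n.$$
So $c_n$ decays exponentially. For $\lambda>1$ close enough to $1$, the series
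$$V=\sum_{n\ge0}\lambda^nq_n$$
therefore converges locally uniformly to a finite continuous function. For each $n$, we have $V\ge n$ outside a compact set, so the sublevel sets of $V$ are compact. Finally, $P(\chi V)=(V-1)/\lambda$, and $(1-\chi)V$ is continuous with compact support. Hence
$$PV\le\lambda^{-1}V+\max_X\,(1-\chi)V.$$
Thus $V$ is a continuous Lyapunov function. ∎
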